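\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\epi}{epi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the conjugate formula for integral functionals on continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Perkki\"o's theorem, which determines when Rockafellar's formula for the conjugate of a convex integral functional on continuous functions is valid. The main observation is that, along any maximizing sequence in the definition of the conjugate, the functions being integrated form a Cauchy sequence in $L^1$.
\end{abstract}

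\section{Introduction}

Throughout, $\mu$ is a Radon measure on a Hausdorff space $T$ that is locally compact and $\sigma$-compact. We write $C$ for the continuous functions $y:T\to\reals^d$ vanishing at infinity, with the uniform norm, and $M$ for the finite $\reals^d$-valued Radon measures. By the Riesz theorem, $M$ is the dual of $C$ under
\[
\langle y,\theta\rangle:=\int y\,d\theta .
\]

A formula of Rockafellar \cite[Theorem~5]{roc71} expresses the conjugate of a convex integral functional on $C$ through the conjugate integrand and its recession function. Perkki\"o \cite[Theorem~5 and Corollary~6]{per18} found the exact conditions under which the formula holds. His proof of sufficiency has three stages. Indicator integrands are treated with the interchange rule for measurable functions and the theorems of Lusin and Michael. Functionals satisfying an interiority condition are then treated with \cite[Theorem~4]{roc71} and two applications of Fenchel duality. Finally, the interiority condition is removed by regularizing the integrand and applying the Krein--\v{S}mulian theorem. A second known route goes through the interchange theorem of Bouchitt\'e and Valadier \cite[Theorem~1]{bv88}, where an almost optimal function is constructed from Lusin's theorem and a partition of unity. That technique is used in \cite[Theorem~3]{per14}, and the interchange theorem is applied to c\`adl\`ag functions in \cite[Section~3]{pt18}.

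The proof given here treats all integrands at once. It uses no interchange theorem, no form of Lusin's theorem and no regularization. Their place is taken by Lemma~\ref{lem:cauchy}: gluing just two functions gives an inequality which forces maximizing sequences to be Cauchy, and the limit is the integrable majorant that one needs. Apart from textbook measure theory and convex analysis, the only tool is Michael's selection theorem, which is applied once.

The surrounding steps have predecessors. The passage to a single dominating measure is that of \cite{bv88} and \cite[proof of Theorem~3]{per14}. The reduction to countably many selections, in Lemmas~\ref{lem:count} and~\ref{lem:dense}, follows an idea of \cite{bv88}. The proof of necessity is a direct form of the argument with recession functions and Dirac measures in \cite{per18}. Inequality \eqref{eq:two} below is, up to sign, the case of two functions in the condition that Giner \cite{gin09} imposes on all finite subfamilies; see also \cite{cdt21}. The way we use it is modelled on the usual proof of the projection theorem in Hilbert space.

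Section~\ref{sec:sel} contains two lemmas on continuous selections. Section~\ref{sec:main} proves the theorem and its corollary.

\section{Inner semicontinuity and dense sets of selections}\label{sec:sel}

A set-valued mapping $S$ from $T$ to $\reals^d$ is \emph{inner semicontinuous} (isc) when
\[
S^{-1}(B):=\{t\in T\mid S_t\cap B\ne\emptyset\}
\]
is open for each open $B\subseteq\reals^d$. These sets do not change if each $S_t$ is replaced by its closure. Let $C(S)$ be the set of $y\in C$ with $y_t\in S_t$ for all $t$. We call $U\subseteq C(S)$ \emph{pointwise dense in $S$} if $\{y_t\mid y\in U\}$ is dense in $S_t$ for all $t$.

The space $T$ is paracompact, hence normal. By Michael's theorem \cite[Theorem~$3.2''$]{mic56}, an isc mapping from a paracompact Hausdorff space to the nonempty closed convex subsets of $\reals^d$ has a continuous selection. Regularity of measures will be used in the following form \cite[Proposition~7.7]{fol99}.
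\begin{itemize}
\item[(R)] If $\lambda$ is a Radon measure on $T$, $A$ is a Borel set and $\eta>0$, then there are a closed set $K$ and an open set $O$ with $K\subseteq A\subseteq O$ and $\lambda(O\setminus K)<\eta$.
\end{itemize}

\begin{lemma}\label{lem:michael}
Let $S$ be isc with closed convex values, and let $C(S)\ne\emptyset$. For each $t\in T$ and $v\in S_t$, there is $y\in C(S)$ with $y_t=v$.
\end{lemma}

\begin{proof}
Shrinking the value at $t$ to $\{v\}$ removes at most the point $t$ from $S^{-1}(B)$. The new mapping is therefore isc and has a continuous selection $w$. Take $\bar y\in C(S)$ and a continuous $\phi:T\to[0,1]$ with compact support and $\phi_t=1$. Then $y:=\phi w+(1-\phi)\bar y$ is as required.
\end{proof}

\begin{lemma}\label{lem:count}
Let $U\subseteq C(S)$ be pointwise dense in $S$. Then $S$ is isc and, for each Radon measure $\lambda$, there is a countable $U_0\subseteq U$ such that $\{y_t\mid y\in U_0\}$ is dense in $S_t$ for $\lambda$-almost every $t$.
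\end{lemma}

\begin{proof}
For open $B$, the set $S^{-1}(B)=\bigcup_{y\in U}y^{-1}(B)$ is open. By (R) and $\sigma$-compactness, it is the union of a $\lambda$-null set $N_B$ and countably many compact sets. Each of the compact sets is covered by finitely many sets $y^{-1}(B)$. Let $U_0$ consist of the functions used in these covers as $B$ runs through a countable base of $\reals^d$. If $t$ lies in none of the corresponding sets $N_B$, then every basic set that meets $S_t$ contains $y_t$ for some $y\in U_0$.
\end{proof}

\section{Conjugates of integral functionals}\label{sec:main}

Let $h$ be a convex normal integrand: each $h_t$ is a proper lower semicontinuous convex function on $\reals^d$, and $\{t\mid \epi h_t\cap B\neq\emptyset\}$ is a Borel set for each open $B\subseteq\reals^{d+1}$. Put $D_t:=\cl\dom h_t$. We denote the indicator and the support function of a set $A$ by $\delta_A$ and $\sigma_A$, and convex conjugates by a star. The recession function of $h_t^*$ is $(h_t^*)^\infty=\sigma_{D_t}$ \cite[Theorem~13.3]{roc70}. The functionals of interest are
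\begin{align*}
I_h(y)&:=\int h(y)\,d\mu, && y\in C,\\
J_{h^*}(\theta)&:=\int h^*(d\theta^a/d\mu)\,d\mu+\int (h^*)^\infty(d\theta^s/d|\theta^s|)\,d|\theta^s|, && \theta\in M,
\end{align*}
where $\theta=\theta^a+\theta^s$ is the Lebesgue decomposition with respect to $\mu$. Here $h(y)$ stands for $t\mapsto h_t(y_t)$, and similarly for the other integrands. These functions are measurable \cite[Chapter~14]{rw98}, and we use the convention $\infty-\infty=\infty$. We abbreviate
\[
F:=I_h+\delta_{C(D)},\qquad U:=\dom F=\dom I_h\cap C(D).
\]

Suppose that $F$ is proper and fix $\theta\in M$. To merge the two integrals in $J_{h^*}(\theta)$, choose a Borel set $N$ with $\mu(N)=|\theta^s|(T\setminus N)=0$ and let
\begin{equation}\label{eq:data}
\lambda:=\mu+|\theta^s|,\qquad x:=d\theta/d\lambda,\qquad
k_t:=\begin{cases}h_t&\text{if }t\notin N,\\ \delta_{D_t}&\text{if }t\in N.\end{cases}
\end{equation}
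Then $\lambda$ is a Radon measure and $\cl\dom k_t=D_t$. Off $N$ we have $\lambda=\mu$ and $x=d\theta^a/d\mu$. On $N$ we have $\lambda=|\theta^s|$, $x=d\theta^s/d|\theta^s|$ and $k_t^*=(h_t^*)^\infty$. For $y\in U$, the function
\[
f^y:=x\cdot y-k(y)
\]
belongs to $L^1(\lambda)$, has integral $\langle y,\theta\rangle-F(y)$ and satisfies $f^y\le k^*(x)$. Thus
\begin{equation}\label{eq:weak}
F^*(\theta)=\sup_{y\in U}\int f^y\,d\lambda\ \le\ \int k^*(x)\,d\lambda=J_{h^*}(\theta).
\end{equation}

The next lemma is the main step towards equality in \eqref{eq:weak}. It requires no continuity of $D$.

\begin{lemma}\label{lem:cauchy}
If $F$ is proper and $F^*(\theta)<\infty$, then there is $p\in L^1(\lambda)$ such that $\int p\,d\lambda=F^*(\theta)$ and, for each $y\in U$, $f^y\le p$ $\lambda$-a.e.
\end{lemma}

\begin{proof}
Let $y,z\in U$ and let $\phi:T\to[0,1]$ be continuous. By convexity, $w:=\phi y+(1-\phi)z$ belongs to $U$ and $f^w\ge f^z+\phi(f^y-f^z)$ $\lambda$-a.e. Hence
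\[
\int\phi\,(f^y-f^z)\,d\lambda\le F^*(\theta)-\int f^z\,d\lambda .
\]
By (R) and Urysohn's lemma, $\phi$ can be taken equal to $1$ on $\{f^y>f^z\}$ and to $0$ elsewhere, except on a set of arbitrarily small $\lambda$-measure. Since $f^y-f^z$ is integrable, it follows that
\begin{equation}\label{eq:two}
\int(f^y-f^z)^+\,d\lambda\le F^*(\theta)-\int f^z\,d\lambda .
\end{equation}
Choose $z^n\in U$ with $\eta_n:=F^*(\theta)-\int f^{z^n}d\lambda\to0$. Applying \eqref{eq:two} to $z^m$ and $z^n$ in both orders gives
\[
\int|f^{z^m}-f^{z^n}|\,d\lambda\le\eta_m+\eta_n .
\]
So $f^{z^n}$ converges in $L^1(\lambda)$ to some $p$, and $\int p\,d\lambda=F^*(\theta)$. Taking $z=z^n$ in \eqref{eq:two} and letting $n\to\infty$, we get $\int(f^y-p)^+d\lambda=0$.
\end{proof}

The exceptional null set in Lemma~\ref{lem:cauchy} depends on $y$. The following standard fact, combined with Lemma~\ref{lem:count}, will allow us to use only countably many $y$.

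\begin{lemma}\label{lem:dense}
If $g$ is a proper convex function on $\reals^d$ and $A$ is a dense subset of $\cl\dom g$, then $\inf_A g=\inf g$.
\end{lemma}

\begin{proof}
The relative interior $R$ of $\dom g$ is nonempty and open in $\cl\dom g$, and $g$ is continuous relative to $R$ \cite[Theorems~6.2 and~10.1]{roc70}. Hence $\inf_Ag\le\inf_Rg$. For $v\in\dom g$, $w\in R$ and $0<s\le1$, the point $(1-s)v+sw$ lies in $R$ \cite[Theorem~6.1]{roc70}, so $\inf_Rg\le(1-s)g(v)+sg(w)$. Let $s\to0$.
\end{proof}

We can now prove \cite[Theorem~5]{per18}, which consists of the equivalence of (a) and (b) below and the subdifferential formula. The intermediate condition (c) is related to \cite[Theorem~7]{per18}. We write $\partial h(y)$ for $t\mapsto\partial h_t(y_t)$ and $\partial^sh(y)$ for the normal cone mapping $t\mapsto\partial\delta_{D_t}(y_t)$.

\begin{theorem}[Perkki\"o]\label{thm:main}
Let $F=I_h+\delta_{C(D)}$ and $J_{h^*}$ be proper. The following are equivalent.
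\begin{enumerate}
\item[\rm(a)] $F^*=J_{h^*}$ and $J_{h^*}^*=F$.
\item[\rm(b)] $\dom h$ is isc and $C(D)=\cl(\dom I_h\cap C(D))$.
\item[\rm(c)] $\dom I_h\cap C(D)$ is pointwise dense in $D$.
\end{enumerate}
When they hold and $y\in C(D)$, the subdifferential $\partial F(y)$ consists of those $\theta\in M$ for which
\begin{equation}\label{eq:sd}
\begin{aligned}
d\theta^a/d\mu&\in\partial h(y)&&\mu\text{-a.e.},\\
d\theta^s/d|\theta^s|&\in\partial^sh(y)&&|\theta^s|\text{-a.e.}
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Fix $\bar y\in U$. Let $\bar\theta$ be the absolutely continuous part of a measure at which $J_{h^*}$ is finite, and let $\bar x:=d\bar\theta/d\mu$. Then $\bar x$ and $h^*(\bar x)$ are $\mu$-integrable, and $J_{h^*}(\bar\theta)$ is finite.

\smallskip
(b)$\Rightarrow$(c). This follows from Lemma~\ref{lem:michael}, because uniform convergence implies pointwise convergence.

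\smallskip
(c)$\Rightarrow$(a). Let $\theta\in M$. If $F^*(\theta)=\infty$, then \eqref{eq:weak} is an equality. Otherwise, take $U_0$ from Lemma~\ref{lem:count} and $p$ from Lemma~\ref{lem:cauchy}. Lemma~\ref{lem:dense}, applied to $v\mapsto k_t(v)-x_t\cdot v$, gives
\[
k_t^*(x_t)=\sup_{y\in U_0}f^y_t\le p_t\qquad\text{for $\lambda$-almost every $t$}.
\]
Integrating, $J_{h^*}(\theta)\le F^*(\theta)$. Thus $F^*=J_{h^*}$. The set $C(D)$ is closed, and $I_h$ is lower semicontinuous by Fatou's lemma, since $h(y)\ge\bar x\cdot y-h^*(\bar x)$. So $F$ is proper, convex and lower semicontinuous, and the biconjugate theorem yields $J_{h^*}^*=F^{**}=F$.

\smallskip
(a)$\Rightarrow$(b). Let $\theta\in M$, use the notation \eqref{eq:data}, and set $\bar x=0$ on the $\mu$-null set $N$. Since $k_t^*$ is positively homogeneous for $t\in N$, we have, for $n\ge1$,
\[
\int k^*(\bar x+nx)\,d\lambda=J_{h^*}(\bar\theta+n\theta)=F^*(\bar\theta+n\theta)\le F^*(\bar\theta)+n\sigma_U(\theta).
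\]
On the other hand, every $v\in\dom k_t$ satisfies
\[
\tfrac1nk_t^*(\bar x_t+nx_t)\ge x_t\cdot v+\tfrac1n\bigl(\bar x_t\cdot v-k_t(v)\bigr).
\]
The lower limit of the left side is therefore at least $\sigma_{D_t}(x_t)$, and the choice $v=\bar y_t$ provides a $\lambda$-integrable lower bound independent of $n$. By Fatou's lemma,
\begin{equation}\label{eq:supp}
\int\sigma_D(x)\,d\lambda\le\sigma_U(\theta).
\end{equation}
If $y\in C(D)$, then \eqref{eq:supp} gives $\langle y,\theta\rangle\le\sigma_U(\theta)$ for all $\theta\in M$. As $U$ is convex, the separation theorem gives $y\in\cl U$. Hence $C(D)=\cl U$. Next, let $\theta=a\varepsilon_t$, where $a\in\reals^d$ and $\varepsilon_t$ is the unit mass at $t$. Then \eqref{eq:supp} reads $\sigma_{D_t}(a)\le\sup_{y\in U}a\cdot y_t$. By separation in $\reals^d$, the convex set $\{y_t\mid y\in U\}$ is dense in $D_t$. Lemma~\ref{lem:count} now shows that $D$, and with it $\dom h$, is isc.

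\smallskip
It remains to prove \eqref{eq:sd}. Let first $y\in U$. Then $\theta\in\partial F(y)$ means that $\langle y,\theta\rangle-F(y)=F^*(\theta)$, that is, $\int f^yd\lambda=\int k^*(x)\,d\lambda$. Since $f^y\le k^*(x)$, this holds exactly when $f^y=k^*(x)$ $\lambda$-a.e. The latter says that $x\in\partial k(y)$ $\lambda$-a.e., which is \eqref{eq:sd}. If $y\in C(D)\setminus U$, then $\partial F(y)=\emptyset$. No $\theta$ satisfies \eqref{eq:sd} in this case, because the first inclusion implies
\begin{equation}\label{eq:finite}
h(y)\le h(\bar y)+(d\theta^a/d\mu)\cdot(y-\bar y)\quad\mu\text{-a.e.}
\end{equation}
and hence $I_h(y)<\infty$.
\end{proof}

\begin{remark}
For $y\notin C(D)$, the subdifferential $\partial F(y)$ is empty. The restriction of \eqref{eq:sd} to $y\in C(D)$ is implicit in \cite{per18}, where the proof takes $y\in\dom F$, and it cannot be dropped. Indeed, let $\mu$ be Lebesgue measure on $[0,1]$, $d=1$, $h_0=\delta_{\{0\}}$ and $h_t=0$ for $t>0$. Then (b) holds, and $y\equiv1$ and $\theta=0$ satisfy \eqref{eq:sd}, although $F(y)=\infty$.
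\end{remark}

\begin{remark}
The measure $\mu$ is assumed to be strictly positive in \cite{per18}; this has not been used above. Moreover, Michael's theorem is quoted there in a version for perfectly normal spaces. Not every $T$ considered here is perfectly normal, as an uncountable product of circles shows. The proof above covers such spaces as well.
\end{remark}

The corresponding result for $I_h$ itself, \cite[Corollary~6]{per18}, follows.

\begin{corollary}[Perkki\"o]
Let $I_h$ and $J_{h^*}$ be proper. Then $I_h^*=J_{h^*}$ and $J_{h^*}^*=I_h$ hold precisely when $\dom h$ is isc and $C(D)=\cl\dom I_h$. In that case $\partial I_h(y)$ is described by \eqref{eq:sd} for every $y\in C$.
\end{corollary}

\begin{proof}
It suffices to show that either side of the equivalence implies $\dom I_h\subseteq C(D)$. Then $I_h=F$, Theorem~\ref{thm:main} applies, and \eqref{eq:finite} shows that \eqref{eq:sd} cannot hold for $y\notin C(D)$.

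The inclusion is clear if $C(D)=\cl\dom I_h$. Suppose that $I_h^*=J_{h^*}$, and let $y\in\dom I_h$ and $t\in T$. If $\mu(\{t\})>0$, then $y_t\in\dom h_t$. If $\mu(\{t\})=0$, then, with $\bar\theta$ as in the preceding proof,
\[
\langle y,\bar\theta\rangle+a\cdot y_t-I_h(y)\le J_{h^*}(\bar\theta+a\varepsilon_t)=J_{h^*}(\bar\theta)+\sigma_{D_t}(a)\qquad\forall a\in\reals^d .
\]
Replacing $a$ by $na$, dividing by $n$ and letting $n\to\infty$, we get $a\cdot y_t\le\sigma_{D_t}(a)$ for all $a$. Thus $y_t\in D_t$.
\end{proof}

\end{document}
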